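\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{Dominated Minimal Separators Can Count\\
(Independent Sets in Weakly Chordal Graphs)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is {\em weakly chordal} if neither the graph nor its complement has an induced cycle on five or more vertices. A class of graphs is {\em tame} if its members have polynomially many minimal separators. The weakly chordal graphs form one of the oldest examples of a tame class. In every tame class a maximum weight independent set can be found in polynomial time. However, the algorithm reaches the same independent set through many different decompositions, so it cannot be used to count. Polynomial time counting algorithms were known for several subclasses of weakly chordal graphs, among them chordal, chordal bipartite, tolerance and strongly orderable graphs. To our knowledge the problem for the whole class was open.

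Our main result is a deterministic polynomial time algorithm that counts the independent sets of each size in a weakly chordal graph, with arbitrary vertex weights. The proof, like the work of Gartland and Lokshtanov [arXiv 2020], involves minimal separators that are dominated by few vertices. We find a minimal separator that is dominated by {\em every} edge on one of its sides. All of these edges can then be exchanged for a single new weighted vertex without changing the count. The graph gains a vertex, but it stays weakly chordal and loses a separation, and domination also bounds the number of separations there are to lose.

We obtain polynomial time algorithms for further problems on weakly chordal graphs.
{\bf (i)} We count the cliques of each size.
{\bf (ii)} We count the pairwise anti-complete subfamilies of any given family of connected sets. This covers induced matchings, induced subgraphs with components of bounded size, and distance-$d$ independent sets for even $d$.
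\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a graph. A vertex set $S$ is a {\em minimal separator} if $G-S$ has two components whose neighborhood is exactly $S$. A class of graphs is {\em tame} if the number of minimal separators of its members is bounded by a polynomial in their number of vertices. Bouchitt\'e and Todinca~\cite{BT} showed that treewidth and minimum fill-in can be computed in polynomial time on tame classes. Fomin, Todinca and Villanger~\cite{FTV} did the same for a large family of problems that includes maximum weight independent set.

These algorithms optimize over all minimal triangulations of the input graph. A fixed independent set is usually compatible with many triangulations. This does no harm when we take a maximum, but it is fatal when we take a sum, and Fomin et al.~\cite{FTV} left counting as an open problem. This leads to the question studied here: {\em in which tame classes can independent sets be counted in polynomial time?}

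The natural test case is the class of {\em weakly chordal} graphs, introduced by Hayward~\cite{Hayward} in 1985. These are the graphs in which neither $G$ nor its complement has an induced cycle on at least five vertices. They are perfect and tame~\cite{Hayward,BT,BBH}, and polynomial time algorithms for maximum independent set in this class go back to Hayward, Ho\`ang and Maffray~\cite{HHM} and Spinrad and Sritharan~\cite{SS}.

Counting has advanced one subclass at a time. Okamoto, Uno and Uehara~\cite{OUU} handled chordal graphs, and Lin and Su~\cite{LS} handled tolerance graphs. The model counting algorithm of Brault-Baron, Capelli and Mengel~\cite{BCM} for $\beta$-acyclic formulas applies to chordal bipartite graphs. Heinrich and M\"uller~\cite{HM} handled the larger class of strongly orderable graphs. Outside of weakly chordal graphs, Dyer and M\"uller~\cite{DM} gave an algorithm for cocomparability graphs, while on bipartite graphs the problem is \#P-complete~\cite{PB}. For weakly chordal graphs in general we know of no earlier polynomial time algorithm. The closest tools we are aware of are the branching algorithms for graphs without long induced cycles~\cite{GLPPR}, and these take quasi-polynomial time.

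Our main result settles the problem. For a graph $G$ with vertex weights $a$, we write
\[
 i_k(G,a)=\sum_{\substack{I \text{ independent}\\ |I|=k}}\ \prod_{v\in I}a(v).
\]
When all weights are $1$, this is the number of independent sets of size $k$.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm that takes a weakly chordal graph $G$ on $n$ vertices, with integer weights $a$ written in binary, and computes $i_0(G,a),\ldots,i_n(G,a)$.
\end{theorem}

In particular, we can count all independent sets and count the maximum independent sets. Since the class is closed under complementation, the same holds for cliques. We cannot hope to add {\em maximal} independent sets to this list, because counting them is \#P-complete already on chordal graphs~\cite{OUU}.

The proof rests on {\em domination} of minimal separators. Gartland and Lokshtanov~\cite{GL} identified domination as a general reason for a class to have few minimal separators. They study a minimal connected set that dominates a separator, and they use the private neighbors of its vertices to build a forbidden structure called a {\em creature}. Once a separator is dominated by few vertices, it can be assembled from its intersections with their neighborhoods. Their quasi-polynomial bound was later made polynomial by Gajarsk\'y et al.~\cite{Gaj}. The goal in both papers is to {\em list} the separators, so that the optimization algorithms above can be run on the list.

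We use domination to {\em remove} separators instead. Consider a minimal separator $S$ with two sides $C$ and $B$, each containing an edge. We call such a pair of sides a {\em split}. If $C$ is as small as possible, then every edge of $C$ dominates $S$. An independent set that meets $S$ therefore leaves no edge of $C$ available, so the edges of $C$ matter only for independent sets that avoid $S$ altogether. Their entire effect can be recorded in the weight of one new vertex whose neighborhood is $S$. We delete the edges and add this vertex.

The new graph has more vertices than the old one, and it may have more edges, so it is not obvious that we have made progress. The heart of the proof is that the new graph is again weakly chordal and has strictly fewer splits. Domination now enters a second time. Every split is determined by one dominating edge on each side, so a graph with $m$ edges has at most $\binom m2$ splits. When no split remains, the graph is the complement of a chordal graph, and counting is easy.

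Several ingredients have precedents. The domination bound for weakly chordal graphs is not new; see~\cite{BBH}, and~\cite{CPPT} for a generalization. We prove it for completeness, using the private neighbor argument of~\cite{GL}. Changing the edges of a weakly chordal graph while staying in the class is the method of Spinrad and Sritharan~\cite{SS}. Exchanging part of a graph for new weighted vertices is reminiscent of the struction of Ebenegger, Hammer and de Werra~\cite{EHW}, and elimination with weights that are quotients appears in~\cite{BCM}. Our contribution is the particular exchange described above, together with the proof that it decreases the number of splits.

Finally, we extend the result to packing problems. Two vertex sets are {\em anti-complete} if they are disjoint and no edge joins them.

\begin{theorem}\label{thm:packing}
There is a deterministic polynomial time algorithm that takes a weakly chordal graph $G$, connected vertex sets $K_1,\ldots,K_p$ of $G$, and integers $a_1,\ldots,a_p$, and computes for every $k$ the sum of $\prod_{j\in J}a_j$ over all $k$-element sets $J\subseteq\{1,\ldots,p\}$ for which the sets $K_j$, $j\in J$, are pairwise anti-complete.
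\end{theorem}

We do not settle the counting problem for all tame classes. Section~\ref{sec:conclusion} explains where our argument needs the graph to be weakly chordal.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, and $G-X$ is $G[V(G)-X]$. The set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$, and $N[X]=N(X)\cup X$. We identify a component with its vertex set, and an edge with the set of its two ends.

A non-empty set $X$ is {\em connected} if $G[X]$ is connected, and {\em anti-connected} if the complement of $G[X]$ is connected. It is {\em large} if it is connected and has at least two vertices. A set $X$ {\em dominates} a set $S$ if $S\subseteq N[X]$. A vertex is {\em complete} to $S$ if it is adjacent to every vertex of $S$.

Let $R$ be a commutative ring with unity and let $w:V(G)\to R$. We write
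\[
 Z(G,w)=\sum_{I\text{ independent}}\ \prod_{v\in I}w(v),
\]
where the empty set contributes $1$. We also write $w$ for its restriction to an induced subgraph.

\subsection{Graph Definitions}

A {\em long hole} is an induced cycle on at least five vertices, and a {\em long antihole} is an induced subgraph whose complement is such a cycle. Thus a graph is weakly chordal if and only if it has no long hole and no long antihole. Two disjoint triangles whose only connecting edges form a perfect matching make up a long antihole on six vertices.

A graph is {\em chordal} if it has no induced cycle on at least four vertices. The vertices of a chordal graph can be ordered, in polynomial time, so that the later neighbors of each vertex form a clique~\cite{RTL}.

\begin{definition}[\bf Split]
A {\em split} of $G$ is an unordered pair $\{A,B\}$ of anti-complete large sets with $N(A)=N(B)$. We call $A$ and $B$ its {\em sides}, and we call $S=N(A)$ its {\em separator}.
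\end{definition}

The sides of a split are components of $G-S$. We allow $S$ to be empty.

\section{Dominating the Separator of a Split}\label{sec:domination}

This section collects the facts about splits and weakly chordal graphs that the algorithm needs. We first state a theorem of Hayward and draw one consequence from it. Lemma~\ref{lem:edge} then shows that each side of a split has an edge that dominates the separator, and Corollary~\ref{cor:few} uses this to count the splits. Lemma~\ref{lem:tight} finds a split in which one side has {\em only} dominating edges.

Hayward~\cite{Hayward} proved that if $T$ is an inclusion-minimal cutset of a weakly chordal graph and $T$ is anti-connected, then every component left by deleting $T$ contains a vertex complete to $T$. Applying this to $G[X\cup T\cup Y]$ gives the following form.

\begin{lemma}[\bf Hayward's Theorem]\label{lem:hayward}
Let $G$ be weakly chordal, and let $X,T,Y$ be pairwise disjoint vertex sets. Suppose that $X$ and $Y$ are connected and anti-complete, that $T$ is anti-connected, and that every vertex of $T$ has a neighbor in $X$ and a neighbor in $Y$. Then some vertex of $X$ is complete to $T$.
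\end{lemma}

We will also use a simple property of long holes and antiholes.

\begin{lemma}\label{lem:around}
Let $Q$ be a long hole or a long antihole, and let $z$ be one of its vertices. Let $T$ be the set of neighbors of $z$ in $Q$, and let $Y=V(Q)-(T\cup\{z\})$. Then $T$ is anti-connected, $Y$ is large, and every vertex of $T$ has a neighbor in $Y$.
\end{lemma}

\begin{proof}
In a long hole, $T$ consists of two non-adjacent vertices, and $Y$ induces a path on at least two vertices whose ends are adjacent to them.

In a long antihole, write the complementary cycle as $z,p,t_1,\ldots,t_r,q$, where $r\geq2$. Then $T=\{t_1,\ldots,t_r\}$ is anti-connected and $Y=\{p,q\}$ is an edge. The vertex $t_i$ is adjacent to $p$ unless $i=1$, and it is adjacent to $q$ unless $i=r$.
\end{proof}

For a connected set $K$, let $G/K$ be the graph obtained from $G-K$ by adding a new vertex with neighborhood $N(K)$. The next lemma is well known.

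\begin{lemma}\label{lem:contract}
If $G$ is weakly chordal and $K$ is connected, then $G/K$ is weakly chordal.
\end{lemma}

\begin{proof}
Suppose that $Q$ is a long hole or a long antihole of $G/K$. It must contain the new vertex $z$. Let $T$ and $Y$ be as in Lemma~\ref{lem:around}. In $G$, the set $Y$ is anti-complete with $K$, and every vertex of $T$ has a neighbor in $K$. By Lemma~\ref{lem:hayward}, some $v\in K$ is complete to $T$. Replacing $z$ by $v$ gives an induced copy of $Q$ in $G$, a contradiction.
\end{proof}

The following lemma says that splits are exactly the maximal pairs of anti-complete large sets. It holds in every graph.

\begin{lemma}\label{lem:extend}
Let $A_0$ and $B_0$ be anti-complete large sets in a graph $G$.
\begin{enumerate}
\item Let $A$ be the component of $G-N[B_0]$ that contains $A_0$, and let $B$ be the component of $G-N[A]$ that contains $B_0$. Then $\{A,B\}$ is a split.
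\item If $\{A_1,B_1\}$ is a split with $A_1\subseteq A_0$ and $B_1\subseteq B_0$, then $A_1=A_0$ and $B_1=B_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the sets $A$ and $B$ are large and anti-complete by construction. As $B$ is a component of $G-N[A]$, we have $N(B)\subseteq N(A)$. Conversely, every vertex of $N(A)$ lies outside $B$ and has a neighbor in $B_0\subseteq B$. Hence $N(A)\subseteq N(B)$.

For (2), the set $A_0$ is anti-complete with $B_1$, so it avoids $N(B_1)=N(A_1)$. It is connected and contains $A_1$, so it equals $A_1$. The argument for $B_0$ is symmetric.
\end{proof}

We now dominate the separator. As in~\cite{GL}, we take a minimal connected dominating set and examine private neighbors.

\begin{lemma}\label{lem:edge}
Let $\{A,B\}$ be a split of a weakly chordal graph $G$, with separator $S$. Then some edge of $G[A]$ dominates $S$.
\end{lemma}

\begin{proof}
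Let $D\subseteq A$ be an inclusion-minimal connected set that dominates $S$. Since $A$ is large, it suffices to prove that $|D|\leq2$. Suppose that $|D|\geq3$. Call a vertex $u\in D$ {\em removable} if $D-\{u\}$ is connected. By minimality, every removable vertex $u$ has a neighbor $x_u\in S$ with no other neighbor in $D$.

Let $u$ and $v$ be distinct removable vertices, and let $P$ be a shortest path between them in $G[D]$. Let $P'$ be a shortest path between $x_u$ and $x_v$ with all internal vertices in $B$. This is a single edge if $x_u$ and $x_v$ are adjacent. Together, $P$ and $P'$ form an induced cycle, and each of them has at least two vertices. As $G$ has no long hole, each has exactly two. Thus $uv$ and $x_ux_v$ are both edges.

Two vertices at maximum distance in $G[D]$ are removable, so they are adjacent, and $D$ is a clique. Hence every vertex of $D$ is removable. For three distinct vertices $t,u,v\in D$, the sets $\{t,u,v\}$ and $\{x_t,x_u,x_v\}$ are triangles joined by a perfect matching and no other edges. They form a long antihole, a contradiction.
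\end{proof}

\begin{corollary}\label{cor:few}
A weakly chordal graph with $m$ edges has at most $\binom m2$ splits.
\end{corollary}

\begin{proof}
Let $\{A,B\}$ be a split with separator $S$. By Lemma~\ref{lem:edge}, there are edges $e\subseteq A$ and $f\subseteq B$ that each dominate $S$. A vertex with neighbors in both $A$ and $B$ lies in $S$, so $S=N(e)\cap N(f)$. The sides are the components of $G-S$ that contain $e$ and $f$. Thus $\{e,f\}$ determines the split.
\end{proof}

The splits on which the algorithm operates have a stronger domination property.

\begin{definition}[\bf Tight Side]
Let $\{C,B\}$ be a split with separator $S$. The side $C$ is {\em tight} if every edge of $G[C]$ dominates $S$, and $G[C]$ does not contain two anti-complete edges.
\end{definition}

\begin{lemma}\label{lem:tight}
There is a polynomial time algorithm that takes a graph with two anti-complete edges and finds a split with a tight side.
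\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:extend}(1) to the two edges to get a split $\{C,B\}$, and let $S$ be its separator. We show that if $C$ is not tight, then we can find a split with a side properly contained in $C$. Repeating this at most $|V(G)|$ times proves the lemma.

Suppose first that some $x\in S$ has no neighbor in some edge $f$ of $G[C]$. Apply Lemma~\ref{lem:extend}(1) with $A_0=f$ and $B_0=B\cup\{x\}$. The resulting side that contains $f$ avoids $S=N(B)$, so it lies in $C$. It also avoids the neighbors of $x$ in $C$, and $x$ has at least one such neighbor.

Otherwise every edge of $G[C]$ dominates $S$, and $G[C]$ contains two anti-complete edges $e$ and $f$. Apply Lemma~\ref{lem:extend}(1) with $A_0=f$ and $B_0=e$. The resulting side that contains $f$ avoids $N[e]\supseteq S\cup e$, so it is again a proper subset of $C$.
\end{proof}

\section{Dissolving a Tight Side}\label{sec:dissolve}

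In this section we define the operation that drives the algorithm, and we prove three facts about it. Lemma~\ref{lem:weight} shows that it preserves the weighted count of independent sets. Lemma~\ref{lem:closed} shows that it preserves weak chordality. Lemma~\ref{lem:fewer} shows that it decreases the number of splits.

Throughout the section, $G$ is weakly chordal, $\{C,B\}$ is a split of $G$ with separator $S$, and $C$ is tight.

\begin{definition}[\bf Dissolving]
To {\em dissolve} $C$ is to delete all edges with both ends in $C$, and then add a new vertex $z$ whose neighborhood is $S$. We denote the resulting graph by $G'$.
\end{definition}

The set $C\cup\{z\}$ is independent in $G'$, and all of its neighbors lie in $S$. The other components of $G-S$ are unchanged. In particular:
\begin{equation}\label{eq:avoid}
\text{a large set of $G'$ that avoids $S$ lies in a component of $G-S$ other than $C$.}
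\end{equation}

\begin{lemma}\label{lem:weight}
Let $w:V(G)\to R$, and suppose that $1+w(v)$ is invertible for every $v\in C$. Extend $w$ to $G'$ by setting
\begin{equation}\label{eq:weight}
 w(z)=Z(G[C],w)\prod_{v\in C}(1+w(v))^{-1}-1.
\end{equation}
Then $Z(G',w)=Z(G,w)$.
\end{lemma}

\begin{proof}
Fix an independent set $J$ of $G-C$, which is the same graph as $G'-(C\cup\{z\})$. We compare the total weight of the ways to extend $J$ into $C$ in $G$ with the total weight of the ways to extend it into $C\cup\{z\}$ in $G'$.

Suppose that $J$ avoids $S$. Then $J$ has no neighbor in $C\cup\{z\}$. The total in $G$ is $Z(G[C],w)$, and the total in $G'$ is $(1+w(z))\prod_{v\in C}(1+w(v))$. These are equal by~\eqref{eq:weight}.

Suppose that $J$ contains a vertex $x\in S$. Every edge of $G[C]$ has an end adjacent to $x$, so $C-N(J)$ is independent in $G$. In $G'$ the vertex $z$ is adjacent to $x$ and cannot be used. Both totals are therefore $\prod_{v\in C-N(J)}(1+w(v))$.

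Multiplying by $\prod_{v\in J}w(v)$ and summing over $J$ proves the lemma.
\end{proof}

For example, let $G$ be the path $v_1v_2v_3v_4v_5$ with unit weights, and dissolve $C=\{v_1,v_2\}$. The vertex $v_1$ becomes isolated, and $z$ is a new neighbor of $v_3$ with weight $3/4-1=-1/4$. Distinguishing whether $v_3$ is used, we get $Z(G',w)=2\,(2\cdot\frac34\cdot3+2)=13$, which is the number of independent sets of the path.

The next lemma controls the effect of deleting an edge of $G[C]$. We use it in both of the remaining proofs of this section.

\begin{lemma}\label{lem:oneend}
If $uv$ is an edge of $G[C]$ and $T\subseteq S$ is anti-connected, then $u$ or $v$ is complete to $T$.
\end{lemma}

\begin{proof}
Since $C$ is tight, every vertex of $T$ has a neighbor in $\{u,v\}$. Every vertex of $T$ also has a neighbor in $B$. Apply Lemma~\ref{lem:hayward} with $X=\{u,v\}$ and $Y=B$.
\end{proof}

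\begin{lemma}\label{lem:closed}
The graph $G'$ is weakly chordal.
\end{lemma}

\begin{proof}
Suppose that $Q$ is a long hole or a long antihole of $G'$.

Assume first that $Q$ contains $z$, and let $T$ and $Y$ be as in Lemma~\ref{lem:around}. Then $T\subseteq S$. The set $Y$ is large and avoids $S$, so by~\eqref{eq:avoid} it avoids $C$. Thus $Q$ is an induced subgraph of $G'-C$. This graph is $G/C$, which contradicts Lemma~\ref{lem:contract}.

Assume now that $Q$ does not contain $z$. Since $Q$ is not an induced subgraph of $G$, it contains two vertices $u,v\in C$ that are adjacent in $G$. They are non-adjacent in $Q$. Let $T$ be the set of vertices of $Q$ that are adjacent in $Q$ to $u$ or to $v$. Then $T\subseteq S$, and $G$ and $G'$ have the same edges inside $T$ and between $T$ and $\{u,v\}$. We show that $T$ is anti-connected and that neither $u$ nor $v$ is complete to it. This contradicts Lemma~\ref{lem:oneend}.
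\begin{enumerate}
\item Suppose that $Q$ is a long hole. Then $u$ and $v$ have two neighbors each in $Q$, and at most one of these is shared. So $|T|\geq3$, and neither vertex is complete to $T$. Each vertex of $T$ has $u$ or $v$ as one of its two neighbors in $Q$, so $G[T]$ has maximum degree at most one. Such a graph on at least three vertices has a connected complement.
\item Suppose that $Q$ is a long antihole. Then $u$ and $v$ are consecutive on the complementary cycle, and $T=V(Q)-\{u,v\}$. The complement of $G[T]$ is a path. One end of this path is non-adjacent to $u$, and the other end is non-adjacent to $v$.\qedhere
\end{enumerate}
\end{proof}

Deleting edges can in general create new pairs of anti-complete sets. The following lemma shows that dissolving a tight side does not create new splits in this way, and that it destroys at least one.

\begin{lemma}\label{lem:fewer}
The graph $G'$ has strictly fewer splits than $G$.
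\end{lemma}

\begin{proof}
We assign a split of $G$ to every split of $G'$. We then show that the assignment is injective and never uses $\{C,B\}$.

\medskip\noindent{\em Defining the assignment.}
Let $\{A_1,A_2\}$ be a split of $G'$. For $i=1,2$, set
\[
 \widehat A_i=\begin{cases}
 (A_i-\{z\})\cup C&\text{if }z\in A_i,\\
 A_i&\text{otherwise.}
 \end{cases}
\]
Each $\widehat A_i$ is large in $G$, because $C$ is large in $G$ and every neighbor of $z$ has a neighbor in $C$. We claim that $\widehat A_1$ and $\widehat A_2$ are anti-complete in $G$.

Suppose that one of the two sides, say $A_1$, contains $z$. Then $A_2$ avoids $S$, so by~\eqref{eq:avoid} it lies in a component of $G-S$ other than $C$. Hence $A_2$ is anti-complete with $C$ in $G$. No edge incident with $A_2$ was deleted, so $A_2$ is also anti-complete with $A_1-\{z\}$ in $G$.

Suppose that neither side contains $z$, and that $uv$ is an edge of $G$ with $u\in A_1$ and $v\in A_2$. This edge was deleted, so $u,v\in C$. Both sides are large in $G'$, so in $G'$ the vertex $u$ has a neighbor $x\in A_1$ and the vertex $v$ has a neighbor $y\in A_2$. Necessarily $x,y\in S$. The pairs $xy$, $xv$ and $yu$ are non-adjacent in $G'$. None of them has both vertices in $C$, so they are non-adjacent in $G$ as well. Thus $\{x,y\}$ is anti-connected, and neither $u$ nor $v$ is complete to it. This contradicts Lemma~\ref{lem:oneend} and proves the claim.

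By Lemma~\ref{lem:extend}(1), there is a split $\{P_1,P_2\}$ of $G$ with $\widehat A_i\subseteq P_i$ for $i=1,2$. We choose one such split and assign it to $\{A_1,A_2\}$.

\medskip\noindent{\em Recovering the split of $G'$.}
Set $P_i^+=P_i\cup\{z\}$ if $P_i$ contains an edge of $G[C]$, and $P_i^+=P_i$ otherwise. If $z\in A_i$, then $C\subseteq P_i$. Therefore $A_i\subseteq P_i^+$ in all cases. We claim that $P_1^+$ and $P_2^+$ are anti-complete in $G'$, and that each graph $G'[P_i^+]$ has at most one large component.

If neither $P_1$ nor $P_2$ contains an edge of $G[C]$, then $G'[P_i^+]=G[P_i]$ for both $i$, and the claim is immediate. So assume that $P_1$ contains an edge $e$ of $G[C]$. Since $e$ dominates $S$, the set $P_2$ avoids $S$ and lies in a component of $G-S$. That component is not $C$, since $P_2$ contains an edge that is anti-complete with $e$, and $C$ is tight. It follows that $P_2^+=P_2$, that this set is connected in $G'$, and that it is anti-complete with $P_1^+$ in $G'$.

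It remains to consider $G'[P_1^+]$. From any vertex of $P_1-C$, follow a path in $G[P_1]$ towards $e$, and stop just before the path first enters $C$. All edges used so far belong to $G'$, and the last vertex reached lies in $S$, so it is adjacent to $z$. Hence all of $P_1^+-C$ lies in one component of $G'[P_1^+]$. Every large component contains a vertex outside $C$, because $C$ is independent in $G'$. This proves the claim.

Let $P_i^\circ$ be the large component of $G'[P_i^+]$. It exists and contains $A_i$, because $A_i$ is large. The sets $P_1^\circ$ and $P_2^\circ$ are anti-complete in $G'$, so Lemma~\ref{lem:extend}(2), applied in $G'$, gives $A_i=P_i^\circ$ for $i=1,2$. The sets $P_i^\circ$ were defined from $\{P_1,P_2\}$ alone, so the assignment is injective.

Finally, if $P_i=C$, then $P_i^+=C\cup\{z\}$ is independent in $G'$ and cannot contain the large set $A_i$. Hence $\{C,B\}$ is not assigned to any split of $G'$.
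\end{proof}

\section{Counting Independent Sets}\label{sec:count}

Two tasks remain before we can prove Theorem~\ref{thm:main}. We must evaluate $Z$ on graphs with no two anti-complete edges, since these arise both as tight sides and at the end of the algorithm. We must also carry out the divisions in~\eqref{eq:weight} while keeping the weights short. Lemma~\ref{lem:base} handles the first task. For the second we compute with truncated power series, a standard device for avoiding division~\cite{Strassen}.

\begin{lemma}\label{lem:base}
Let $H$ be a weakly chordal graph with no two anti-complete edges, and let $w:V(H)\to R$. Then $Z(H,w)$ can be computed with $O(|V(H)|^2)$ additions and multiplications in $R$, and polynomial additional time.
\end{lemma}

\begin{proof}
An induced four-cycle in the complement of $H$ would give two anti-complete edges in $H$. A longer induced cycle in the complement would give a long antihole in $H$. So the complement is chordal. We can therefore order $V(H)$ so that, for every vertex $v$, the set $L_v$ of later non-neighbors of $v$ is independent. The independent sets whose first vertex is $v$ are exactly the sets $\{v\}\cup L$ with $L\subseteq L_v$. Hence
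\[
 Z(H,w)=1+\sum_{v\in V(H)}w(v)\prod_{u\in L_v}(1+w(u)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have $n$ vertices and $m$ edges. Set
\[
 M=1+2\prod_{v\in V(G)}(1+|a(v)|)
 \qquad\text{and}\qquad
 R=(\mathbb Z/M\mathbb Z)[\lambda]/(\lambda^{n+1}).
\]
An element of $R$ consists of $n+1$ residues modulo $M$, and $\log M$ is polynomial in the length of the input. So additions and multiplications in $R$ take polynomial time. Call an element of $R$ {\em small} if its constant term is zero. If $r$ is small, then $r^{n+1}=0$, so $1+r$ has the inverse $\sum_{j=0}^n(-r)^j$. This inverse has constant term $1$ and can be computed in polynomial time.

We start with the graph $H=G$ and the small weights $w(v)=\lambda\,a(v)$. At this point
\begin{equation}\label{eq:invariant}
 Z(H,w)=\sum_{k=0}^n i_k(G,a)\,\lambda^k\qquad\text{in }R.
\end{equation}
As long as $H$ has two anti-complete edges, we repeat the following round.
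\begin{enumerate}
\item Find a split of $H$ with a tight side $C$, using Lemma~\ref{lem:tight}.
\item Compute $Z(H[C],w)$ using Lemma~\ref{lem:base}. The lemma applies because $C$ is tight.
\item Dissolve $C$, and give the new vertex the weight specified in~\eqref{eq:weight}.
\end{enumerate}
When no two anti-complete edges remain, we compute $Z(H,w)$ using Lemma~\ref{lem:base}.

Each round keeps $H$ weakly chordal by Lemma~\ref{lem:closed}. The new weight is small, because $Z(H[C],w)$ and all the inverses in~\eqref{eq:weight} have constant term $1$. Hence Lemma~\ref{lem:weight} applies in every round, and~\eqref{eq:invariant} continues to hold. The final value of $Z(H,w)$ thus gives each $i_k(G,a)$ modulo $M$. Since $|i_k(G,a)|<M/2$, this determines $i_k(G,a)$.

By Corollary~\ref{cor:few}, the input graph has at most $\binom m2$ splits. By Lemma~\ref{lem:fewer}, each round decreases the number of splits, so there are at most $\binom m2$ rounds. Each round adds one vertex, so $H$ never has more than $n+\binom m2$ vertices. Every round, and therefore the whole algorithm, takes polynomial time.
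\end{proof}

\section{Packings of Connected Sets}\label{sec:packing}

We now derive Theorem~\ref{thm:packing} from Theorem~\ref{thm:main}. The reduction is the one used by Cameron and Hell~\cite{CH} for the corresponding optimization problem. We include a short proof that it preserves weak chordality.

\begin{lemma}\label{lem:blob}
Let $G$ be weakly chordal and let $K$ be connected. Adding a new vertex $z$ with neighborhood $N[K]$ gives a weakly chordal graph.
\end{lemma}

\begin{proof}
A long hole or long antihole $Q$ of the new graph must contain $z$. Let $T$ and $Y$ be as in Lemma~\ref{lem:around}. The set $Y$ avoids $N[K]$. Every vertex of $T$ has a neighbor in $Y$, so $T$ avoids $K$. Thus $Q$ is an induced subgraph of $G/K$, which contradicts Lemma~\ref{lem:contract}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
For $j=1,\ldots,p$ in turn, add a vertex $z_j$ whose neighborhood is the closed neighborhood of $K_j$ in the current graph. By Lemma~\ref{lem:blob}, the graph stays weakly chordal. For $i<j$, the vertices $z_i$ and $z_j$ are adjacent exactly when $K_j$ meets $N_G[K_i]$, that is, exactly when $K_i$ and $K_j$ are not anti-complete in $G$. Give $z_j$ the weight $a_j$, and apply Theorem~\ref{thm:main} to the subgraph induced by $\{z_1,\ldots,z_p\}$.
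\end{proof}

\begin{corollary}\label{cor:applications}
In a weakly chordal graph, each of the following can be counted in polynomial time.
\begin{enumerate}
\item The cliques of any given size.
\item The induced matchings of any given size.
\item For fixed $c$, the vertex sets that induce a graph whose components have at most $c$ vertices each.
\item For even $d\geq2$, the vertex sets of any given size whose members are at pairwise distance at least $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{thm:main} to the complement. The other three statements follow from Theorem~\ref{thm:packing} with unit weights. For (2), list all edges. For (3), list all connected sets with at most $c$ vertices, and sum over $k$. For (4), list the ball of radius $d/2-1$ around each vertex. Two such balls are anti-complete exactly when their centers are at distance at least $d$.
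\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that independent sets, cliques and packings of connected sets can be counted in polynomial time in weakly chordal graphs. The algorithm never lists the minimal separators. It uses one well-dominated separator at a time, and the total number of splits serves as its measure of progress.

Lemma~\ref{lem:tight} holds in every graph, and so does the proof of Lemma~\ref{lem:weight}. A tight side can therefore always be found and dissolved. Weak chordality is needed to count inside the tight side and, more seriously, to show that the process ends quickly.

Excluding long holes alone is not enough for our argument. Take two triangles $\{u,v,t\}$ and $\{x,y,b\}$, join them by the edges $ux$, $vy$ and $tb$, and attach a new leaf $b'$ to $b$. This graph has no long hole, and $\{u,v\}$ is a tight side of the split $\{\{u,v\},\{b,b'\}\}$. Dissolving this side creates the long hole $u,t,v,y,x$. Nevertheless, maximum weight independent set is polynomial on graphs with no long hole~\cite{ACPRT}, and we expect the same of counting.

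\begin{conjecture}\label{con:longhole}
Independent sets can be counted in polynomial time in graphs with no long hole.
\end{conjecture}

The counting problem for general tame classes also remains open. Rz\k{a}\.zewski~\cite{Rz} recently showed that list $3$-coloring, another problem outside the framework of~\cite{FTV}, is solvable in quasi-polynomial time on tame classes. For counting we believe that polynomial time is possible.

\begin{conjecture}\label{con:tame}
Independent sets can be counted in polynomial time in every hereditary tame class.
\end{conjecture}

A natural first case of Conjecture~\ref{con:tame} is given by the classes of~\cite{GL} that exclude large creatures and large skinny ladders. In those classes, as in ours, every minimal separator is dominated by a bounded number of vertices.

\end{document}
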